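\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.1in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.3}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
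\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Genera of Galois subfields in odd characteristic]
{The genera of Galois subfields of Hermitian and Beelen--Montanucci function fields in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power and let $H$ be the Hermitian function field over
$\mathbb{F}_{q^2}$. The genera of all Galois subfields of $H$ were known when
$q\equiv1\pmod4$. For $q\equiv3\pmod4$, the subgroups of the stabilizer of a
chord had not been classified, and the list of genera was incomplete. We
parameterize these subgroups for every odd $q$, give a Kummer equation for each
fixed field, and find all the genera that occur. This finishes the determination
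of the genera of Galois subfields of Hermitian function fields in odd
characteristic. The argument applies uniformly to the maximal function fields
$K_n/\mathbb{F}_{q^{2n}}$ of Beelen and Montanucci. For all odd $q$ and all odd
$n\ge5$, it yields the equations and genera of all Galois subfields of $K_n$,
without the earlier hypotheses $q\equiv1\pmod4$ and $\gcd(n,q+1)=1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $q=p^h$ be a power of a prime $p$. An algebraic function field of genus $g$
with full constant field $\F_{q^2}$ has at most
\[
        q^2+1+2gq
\]
rational places, by the Hasse--Weil bound, and it is called maximal when it has
exactly this many. A basic problem, with applications to algebraic geometry
codes, is to decide which integers are genera of maximal function fields over
$\F_{q^2}$.

Most known values come from the Hermitian function field $H=\F_{q^2}(x,y)$,
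where $y^{q+1}=x^{q+1}-1$. It is maximal of genus $q(q-1)/2$, and its
automorphism group is $\PGU(3,q)$. A theorem of Serre \cite{Lachaud1987} shows
that the Galois subfield $H^G$ is maximal for every $G\le\PGU(3,q)$. Garcia,
Stichtenoth and Xing \cite{GSX2000} began the systematic computation of the
genera of these fields.

The problem divides according to the maximal subgroups of $\PGU(3,q)$. Groups
fixing a rational place were studied in \cite{GSX2000,AbdonQuoos2004}, and their
genera were completely determined for odd $q$ in \cite{BMXY2013}. Groups
normalizing a Singer subgroup were treated in \cite{GSX2000,CKT2000}, groups
preserving a self-polar triangle in \cite{DVMZ2019}, and groups preserving no
point or triangle in \cite{MZnofixed2020}. Two cases were left, as recorded in
\cite[Section~1]{MZ2020}. One concerns certain groups fixing a rational place in
characteristic two, and we do not consider it. The other concerns, for odd $q$,
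the subgroups of the stabilizer $M_1\simeq\SL(2,q)\rtimes C_{q+1}$ of a chord of
the Hermitian curve. Tame subgroups of $\SL(2,q)$ appear in \cite{CKT2000}, and
subgroups compatible with the semidirect decomposition appear in \cite{MZ2018}.
Montanucci and Zini \cite{MZ2020} settled the case $q\equiv1\pmod4$. They use
the fact that the central subgroup of order $(q+1)/2$ is then a direct factor of
$M_1$, which fails for $q\equiv3\pmod4$.

The same obstacle occurs for a larger family. For odd $n\ge1$, put $N=q^n+1$,
$m=N/(q+1)$ and $k=\F_{q^{2n}}$. Beelen and Montanucci \cite{BM2018} proved that
the function field $K_n=k(x,y,z)$ defined by
\begin{equation}
\label{eq:Kn}
        y^{q+1}=x^{q+1}-1,\qquad z^m=y\,\frac{x^{q^2}-x}{x^{q+1}-1}
\end{equation}
is maximal. Here $K_1=H$, and $K_3$ is the function field of Giulietti and
Korchm\'aros \cite{GK2009}. A group $M_n\simeq\SL(2,q)\rtimes C_N$ acts on
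$K_n$, and it is the full automorphism group when $n\ge5$. In \cite{BM2020}, the
genera of the fields $K_n^G$, $G\le M_n$, were determined under two assumptions:
$\gcd(n,q+1)=1$, and $q$ is even or $q\equiv1\pmod4$. It is pointed out there
that for $q\equiv3\pmod4$ even the subgroups of $M_1$ were not known. More
recently, Ma and Wang \cite{MaWang2026} constructed plane models for all Galois
quotients of the Hermitian curve.

In this paper we determine the subgroups of $M_n$, their fixed fields, and the
resulting genera, for all odd $q$ and all odd $n$. From now on $q$ is odd.

Put $t=x/y$. The group $Z=\Gal(K_n/k(t))$ is cyclic of order $N$ and central in
$M_n$, and $M_n/Z\simeq\PGL(2,q)$. This quotient has two orbits on
$\PP^1(\F_{q^2})$, namely $C=\{\beta:\beta^{q+1}=1\}$ and its complement $C'$.
Define
\begin{equation}
\label{eq:ab}
        b=\frac{N+q+1}{2},\qquad a=-1-(q-2)b.
\end{equation}
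If $O$ is an orbit of a subgroup $\Gamma\le M_n/Z$ on $\PP^1(\F_{q^2})$, we
write $e_O=|\Gamma|/|O|$, and we put $v_O=a$ for $O\subseteq C$ and $v_O=b$ for
$O\subseteq C'$.

\begin{theoremA}
Let $\Gamma\le M_n/Z$ and $d\mid N$. The subgroups $G\le M_n$ with image
$\Gamma$ and $[Z:G\cap Z]=d$ correspond bijectively to the families
$(\alpha_O)$ in $\Z/d\Z$, indexed by the orbits of $\Gamma$ on
$\PP^1(\F_{q^2})$, such that
\[
        e_O\alpha_O\equiv v_O\quad\text{for all }O,\qquad
        \sum_O\alpha_O\equiv0\pmod d.
\]
The fixed field of the subgroup attached to $(\alpha_O)$ has explicit generators
$s,Y$ with
\[
        K_n^G=k(s,Y),\qquad Y^d=\prod_{O\not\ni\infty}(s-s_O)^{\alpha_O},
\]
where $k(s)=k(t)^\Gamma$ and $s_O$ is the value of $s$ on $O$.
\end{theoremA}

The description of a fixed field as a Kummer extension of a rational field is
also used in \cite{Kummer2026}, for another family of maximal curves. In that
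family all branch points are totally ramified, and the degree of the Kummer
extension is prime to the order of the projective image. For $K_n$, the integers
$d$ and $|\Gamma|$ can have common factors, and one pair $(\Gamma,d)$ can give
several genera.

To list these genera, we solve the congruences of Theorem~A one prime at a time.
Fix $d\mid N$ and put $c=\gcd(d,q+1)$. For $e\mid q+1$, set $\chi_e=1$ and
\begin{align*}
 \delta_e(j)&=\frac{jc}{2}+c-\gcd\Bigl(\frac{q+1}{e}+\frac{jd}{2},\,d\Bigr),
 \qquad \delta_e=\delta_e(0),\\
 \Ecal_e&=\Bigl\{2c-\gcd(\alpha,d)-\gcd\Bigl(\frac{q+1}{e}-\alpha,\,d\Bigr):
 \alpha\in\Z,\ e\alpha\equiv b\pmod d\Bigr\}.
\end{align*}
Nonzero values of $j$ are used only when $d$ is even. For $e\nmid q+1$, set
$\chi_e=\delta_e=0$ and $\Ecal_e=\{0\}$. Finally, let $\chi'=1$ if
$q\equiv5,7\pmod8$, and $\chi'=0$ otherwise.

\begin{theoremB}
Let $q$ and $n$ be odd. The genera of the fields $K_n^G$, $G\le M_n$, are
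exactly the numbers $g$ given by
\begin{equation}
\label{eq:main}
        2g=\frac{(d-1)(q-1-2\tau-\omega)+(d-c)(q^2-q+2\tau)}{|\Gamma|}+\eps,
\end{equation}
where $d\mid N$, the triple $(|\Gamma|,\tau,\omega)$ comes from a row of
Table~\ref{tab:groups}, and $\eps$ is a value allowed by the same row of
Table~\ref{tab:eps}. For $n\ge5$, these are the genera of all Galois subfields
of $K_n$.
\end{theoremB}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|c|l|c|c|}
\hline
 & $\Gamma$ & $|\Gamma|$ & parameters & $\tau$ & $\omega$\\
\hline
I & affine & $p^le$ & $0\le l\le h$, $e\mid\gcd(q-1,p^l-1)$ & $0$ & $p^l-1$\\
II & cyclic & $e$ & $2\le e\mid q+1$ & $e-1$ & $0$\\
III & dihedral & $2e$ & $2\le e\mid q-1$, $i\equiv\frac{q-1}{e}\ (2)$ & $ie/2$ & $0$\\
IV & dihedral & $2e$ & $2\le e\mid q+1$, $i\equiv\frac{q+1}{e}\ (2)$ & $e-1+ie/2$ & $0$\\
V & $A_4$ & $12$ & $p\ge5$ & $8\chi_3+3\chi_4$ & $0$\\
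VI & $S_4$ & $24$ & $p\ge5$ & $8\chi_3+9\chi_4+6\chi'$ & $0$\\
VII & $A_5$ & $60$ & $5\mid q^2-1$ & $20\chi_3+15\chi_4+24\chi_5$ & $\omega_0$\\
VIII & $\PSL(2,r)$ & $\frac{r^3-r}{2}$ & $\F_r\subseteq\F_q$ & $\chi_{r+1}\,r(r-1)^2/4$ & $r^2-1$\\
IX & $\PGL(2,r)$ & $r^3-r$ & $\F_r\subseteq\F_q$ & $\chi_{r+1}\,r^2(r-1)/2$ & $r^2-1$\\
\hline
\end{tabular}
\medskip
\caption{The projective images. Here $i\in\{0,1,2\}$, and $\omega_0$ is $20$ if
$p=3$ and $0$ otherwise.}
\label{tab:groups}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|l|}
\hline
 & $\eps$ for odd $d$ & $\eps$ for even $d$ & requirements for even $d$\\
\hline
I & $0$ & $0$ & $e$ odd\\
II & any element of $\Ecal_e$ & any element of $\Ecal_e$ & no requirement\\
III & $0$ & $jc/2$ & $e$ odd, $i=2$, $j\equiv N/d\ (2)$\\
IV & $\delta_e$ & $\delta_{2e}(j)$ & $i=2$, $ej\equiv N/d\ (2)$\\
V & any element of $\Ecal_3$ & any element of $\delta_4+\Ecal_3$ & $q\equiv3\ (4)$, $N/d$ even\\
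VI & $\delta_3$ & $\delta_3+\delta_8(j)$ & $q\equiv7\ (8)$, $N/d$ even, $j\le1$\\
VII & $\delta_3+\delta_5$ & $\delta_3+\delta_4+\delta_5$ & $q\equiv3\ (4)$, $N/d$ even\\
VIII & $\delta_{r+1}$ & $\delta_{r+1}$ & $q\equiv3\ (4)$, $N/d$ even\\
IX & $\delta_{r+1}$ & & even $d$ does not occur\\
\hline
\end{tabular}
\medskip
\caption{The values of $\eps$. Here $j\in\{0,1,2\}$.}
\label{tab:eps}
\end{table}

The case $n=1$ is the missing case for the Hermitian function field.

\begin{theoremC}
Let $q$ be odd. An integer is the genus of a Galois subfield of $H$ if and only
if it is given by Theorem~B with $n=1$, or it occurs in
\cite[Theorem~1.1]{BMXY2013}, \cite[Section~3]{DVMZ2019},
\cite[Proposition~4.2]{CKT2000} or \cite{MZnofixed2020}. For $q\equiv3\pmod4$,
it suffices to add to these four lists the five families of
Corollary~\ref{cor:three_mod_four}.
\end{theoremC}

The remaining sections are arranged in the following way. In
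Section~\ref{sec:data}, we write $K_n$ as a Kummer extension of $k(t)$ and
define subgroup data. In Section~\ref{sec:fixed}, we construct the fixed fields
and compute their genera in terms of the data. In Section~\ref{sec:congruences},
we solve the congruences modulo prime powers. In Section~\ref{sec:families}, we
apply the solutions to each family of subgroups of $\PGL(2,q)$.
Section~\ref{sec:hermitian} specializes the result to the Hermitian function
field.

\section{The group \texorpdfstring{$M_n$}{Mn} and its subgroup data}
\label{sec:data}

Our reference for function fields is \cite{Stichtenoth2009}. We write $K=K_n$
and $M=M_n$, and we identify the rational places of $k(t)$ with the points of
$\PP^1(k)$. The field $k$ contains $\F_{q^2}$ and all $N$-th roots of unity.

\subsection{The Kummer model and the central subgroup}

Since $m=\sum_{i=0}^{n-1}(-q)^i$, we have $m\equiv1\pmod{q(q-1)}$. In
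particular,
\begin{equation}
\label{eq:m}
        m\text{ is odd},\qquad \gcd\bigl(N,q(q-1)\bigr)=2.
\end{equation}

\begin{lemma}
\label{lem:ab}
The integers in \eqref{eq:ab} satisfy
\[
        \gcd(a,N)=1,\qquad \gcd(b,N)=q+1,\qquad (q+1)a+(q^2-q)b=N.
\]
\end{lemma}

\begin{proof}
We can write $b=(q+1)(m+1)/2$ and $a=m-(q^2-q)(m+1)/2$. The second assertion
holds because $(m+1)/2$ is prime to $m$. The first follows from
$a\equiv-1\pmod{q+1}$ and $2a\equiv-q(q-1)\pmod m$. For the third,
$(q+1)a+(q^2-q)b=2b-(q+1)=N$.
\end{proof}

Put
\[
        A=t^{q+1}-1,\qquad B=\frac{t^{q^2}-t}{t^{q+1}-1},\qquad
        u=\frac{z^{(m+1)/2}}{y}.
\]
The polynomials $A$ and $B$ are monic and separable, with zero sets $C$ and
$C'\setminus\{\infty\}$.

\begin{proposition}
\label{prop:kummer_model}
We have $K=k(t,u)$ and $u^N=A^aB^b$. The extension $K/k(t)$ is cyclic of degree
$N$ and is totally ramified at the points of $C$.
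\end{proposition}

\begin{proof}
The first equation of \eqref{eq:Kn} gives $y^{q+1}=A^{-1}$ and
\[
 y^q\bigl(xy^{q^2}-x^{q^2}y\bigr)
 =x(x^{q+1}-1)^q-x^{q^2}(x^{q+1}-1)=x^{q^2}-x.
\]
The second equation therefore reads
\begin{equation}
\label{eq:z}
        z^m=xy^{q^2}-x^{q^2}y=-y^{q^2-q}B.
\end{equation}
Hence $z^N=A^{-(q^2-q)}B^{q+1}$. Together with $y^{-N}=A^m$, this gives
$u^N=A^aB^b$. Since $\gcd(a,N)=1$, the extension $k(t,u)/k(t)$ is a Kummer
extension of degree $N$, totally ramified at the zeros of $A$. Finally,
$K=k(t,y,z)$ has degree at most $(q+1)m=N$ over $k(t)$.
\end{proof}

As in \cite{BM2018,BM2020}, the group $M$ consists of the maps
\[
 (x,y,z)\longmapsto
 (\lambda x+\mu^q\xi^my,\ \mu x+\lambda^q\xi^my,\ \xi z),
\]
where $\lambda,\mu\in\F_{q^2}$, $\lambda^{q+1}-\mu^{q+1}=1$ and $\xi^N=1$. Such a
map preserves $x^{q+1}-y^{q+1}$ and multiplies $xy^{q^2}-x^{q^2}y$ by $\xi^m$,
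so it is an automorphism of $K$ by \eqref{eq:z}. The order of $M$ is
$(q^3-q)N$. For $n=1$, it is the stabilizer in $\PGU(3,q)$ of the line at
infinity, which is a chord. For $n\ge5$, it equals $\Aut(K)$ by \cite{BM2018}.

For $\eta^N=1$, the choice $\lambda=\eta^m$, $\mu=0$, $\xi=\eta^2$ gives a
central element
\[
        \zeta_\eta\colon(x,y,z)\longmapsto(\eta^mx,\eta^my,\eta^2z)
\]
of $M$. It fixes $t$ and sends $u$ to $\eta u$. These elements thus form the
group $Z=\Gal(K/k(t))$.

\subsection{The projective image and the subgroup data}

The group $M/Z$ has order $q^3-q$, and it acts faithfully on $k(t)$ by
fractional linear maps preserving $C$. If $\theta\in\F_{q^2}^*$ satisfies
$\theta^q=-\theta$, then $t\mapsto\theta(t+1)/(t-1)$ carries $C$ onto
$\PP^1(\F_q)$ and $C'$ onto $\F_{q^2}\setminus\F_q$. It therefore identifies
$M/Z$ with $\PGL(2,q)$.

We use the following standard properties of this action. An element of order $p$
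has one fixed point, which lies in $C$. Any other nonidentity element has two
fixed points. We call it \emph{split} if both lie in $C$, and \emph{nonsplit} if
both lie in $C'$; one of the two always holds. A point of $C$ has a stabilizer
of order $q(q-1)$. The stabilizer of a point of $C'$ is cyclic of order $q+1$,
fixes a second point of $C'$, and acts freely on all other points. Points
outside $\PP^1(\F_{q^2})$ have trivial stabilizer.

For $\Gamma\le M/Z$, the word \emph{orbit} will mean an orbit of $\Gamma$ on
$\PP^1(\F_{q^2})$. The number $e_O$ is the order of the stabilizer of a point of
$O$, and also the ramification index of that point over $k(t)^\Gamma$.
Lemma~\ref{lem:ab} gives the identity of rational numbers
\begin{equation}
\label{eq:orbit_sum}
        \sum_O\frac{v_O}{e_O}=\frac{(q+1)a+(q^2-q)b}{|\Gamma|}=\frac N{|\Gamma|}.
\end{equation}

\begin{definition}
\label{def:data}
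\emph{Subgroup data} are triples $(\Gamma,d;\alpha_O)$, where $\Gamma\le M/Z$,
$d\mid N$, and $(\alpha_O)$ is a family in $\Z/d\Z$, indexed by the orbits, such
that
\begin{equation}
\label{eq:system}
        e_O\alpha_O\equiv v_O\quad\text{for all }O,\qquad
        \sum_O\alpha_O\equiv0\pmod d.
\end{equation}
\end{definition}

\section{Fixed subfields of arbitrary subgroups of \texorpdfstring{$M_n$}{Mn}}
\label{sec:fixed}

We first attach a subfield of $K$, and hence a subgroup of $M$, to given data.
We then show that each subgroup is obtained exactly once.

\subsection{Orbit polynomials and invariant coordinates}

Fix $\Gamma\le M/Z$ and put $L=k(t)^\Gamma$. For an orbit $O$, define
\[
        P_O=\prod_{\beta\in O,\ \beta\ne\infty}(t-\beta).
\]
Proposition~\ref{prop:kummer_model} says that $u^N=\prod_OP_O^{v_O}$. Let
$O_\infty\subseteq C'$ be the orbit of $\infty$, and let $O_1\subseteq C$ be the
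orbit of $1$. Put
\[
        s=P_{O_1}^{e_{O_1}}\big/P_{O_\infty}^{e_{O_\infty}}.
\]

\begin{lemma}
\label{lem:s}
We have $L=k(s)$. If $s_O$ is the value of $s$ on an orbit $O\ne O_\infty$, then
\[
        s-s_O=P_O^{e_O}\big/P_{O_\infty}^{e_{O_\infty}}.
\]
\end{lemma}

\begin{proof}
The field $L$ is rational, and each orbit $O$ is the fibre over a rational place
of $L$. The conorm of this place is $D_O=e_O\sum_{\beta\in O}\beta$. The
function $P_O^{e_O}/P_{O_\infty}^{e_{O_\infty}}$ has divisor $D_O-D_{O_\infty}$.
In particular, $s$ has the same divisor in $k(t)$ as a generator of $L$, so
$L=k(s)$. The two sides of the stated identity have the same divisor, and both
have leading term $t^{e_{O_\infty}}$ at $\infty$.
\end{proof}

Let $(\Gamma,d;\alpha_O)$ be subgroup data. Represent the $\alpha_O$ by integers
whose sum is zero, and put
\begin{equation}
\label{eq:Y}
        Y=u^{N/d}\prod_OP_O^{(e_O\alpha_O-v_O)/d}.
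\end{equation}
By Lemma~\ref{lem:s}, another choice of representatives multiplies $Y$ by an
element of $L^*$. Thus the field $k(s,Y)$ depends only on the data.

\begin{proposition}
\label{prop:data_to_group}
With the preceding notation,
\begin{equation}
\label{eq:kummer}
        Y^d=\prod_{O\ne O_\infty}(s-s_O)^{\alpha_O}.
\end{equation}
Moreover, $k(s,Y)=K^G$ for a subgroup $G\le M$ with image $\Gamma$ and
$[Z:G\cap Z]=d$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:Y} gives $Y^d=\prod_OP_O^{e_O\alpha_O}$. Since
$\sum_O\alpha_O=0$, Lemma~\ref{lem:s} turns this into \eqref{eq:kummer}.

The extension $K/L$ is Galois, and its group is the inverse image of $\Gamma$ in
$M$. Hence $L(Y)=K^G$ for a subgroup $G$ of this inverse image. From
$\zeta_\eta(Y)=\eta^{N/d}Y$ we obtain $|G\cap Z|=N/d$. Also $[L(Y):L]\le d$, so
$|G|\ge|\Gamma|N/d$. It follows that $G$ maps onto $\Gamma$.
\end{proof}

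\subsection{The fixed field and its genus}

\begin{theorem}
\label{thm:bijection}
The construction of Proposition~\ref{prop:data_to_group} is a bijection from the
set of subgroup data onto the set of subgroups of $M$.
\end{theorem}

\begin{proof}
Let $G\le M$ have image $\Gamma$, and put $d=[Z:G\cap Z]$. Then $L=K^{GZ}$.
Since $Z$ is central, $K^G/L$ is cyclic of degree $d$, with group $Z/(G\cap Z)$.
By Hilbert's Theorem~90, there is $Y'\in K^G$, $Y'\ne0$, such that
\begin{equation}
\label{eq:eigen}
        \zeta_\eta(Y')=\eta^{N/d}Y'\qquad(\eta^N=1).
\end{equation}
This element generates $K^G$ over $L$, and it is unique up to a factor in $L^*$.
The quotient $\varphi=Y'/u^{N/d}$ is fixed by $Z$, so $\varphi\in k(t)$. Thus
\[
        F:=Y'^{\,d}=A^aB^b\varphi^d\in L.
\]

Let $\alpha_O$ be the order of $F$ at the place of $L$ below $O$. The function
$A^aB^b$ has order $v_O$ at each finite point of $O$, and it has order $b-N$ at
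$\infty$ by Lemma~\ref{lem:ab}. Hence $e_O\alpha_O\equiv v_O\pmod d$. Every
other place of $L$ is unramified in $k(t)$, and $A^aB^b$ is a unit above it, so
the order of $F$ there is divisible by $d$. As the divisor of $F$ has degree
zero, $\sum_O\alpha_O\equiv0\pmod d$. Therefore $(\Gamma,d;\alpha_O)$ are
subgroup data.

Let $Y$ be the function \eqref{eq:Y} for these data. By \eqref{eq:kummer}, the
order of $(Y'/Y)^d\in k(s)$ at every place is divisible by $d$. Consequently
$(Y'/Y)^d=\kappa\psi^d$ with $\kappa\in k^*$ and $\psi\in L^*$. The element
$Y'/(Y\psi)$ of $k(t)$ is then algebraic over $k$, and so it is constant. This
shows that $K^G=L(Y)$, and proves surjectivity.

Suppose now that $G$ is constructed from some data. It determines $\Gamma$ and
$d$ by Proposition~\ref{prop:data_to_group}. The function $Y$ satisfies
\eqref{eq:eigen}, so $G$ determines it up to a factor in $L^*$. Finally,
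$\alpha_O$ is the order of $Y^d$, modulo $d$, at the place of $L$ below $O$.
This proves injectivity.
\end{proof}

Proposition~\ref{prop:data_to_group} and Theorem~\ref{thm:bijection} together
give Theorem~A.

\begin{corollary}
\label{cor:genus}
Let $G\le M$ have data $(\Gamma,d;\alpha_O)$, and put $c=\gcd(d,q+1)$. Let
$\tau$ be the number of nonsplit elements of $\Gamma$, and let $\omega$ be the
number of its elements of order $p$. Then $g=g(K^G)$ satisfies \eqref{eq:main}
with
\begin{equation}
\label{eq:eps}
        \eps=\sum_{O\subseteq C'}\bigl(c-\gcd(\alpha_O,d)\bigr).
\end{equation}
An orbit with $\gcd(e_O,d)=1$ contributes zero to this sum.
\end{corollary}

\begin{proof}
For $O\subseteq C$, the congruence $e_O\alpha_O\equiv a$ shows that $\alpha_O$
is prime to $d$. In particular, \eqref{eq:kummer} is absolutely irreducible. Let
$R$ and $S$ be the numbers of orbits in $C$ and in $C'$. The genus formula for
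Kummer extensions \cite[Proposition~3.7.3]{Stichtenoth2009} gives
\[
 2g=2-2d+\sum_O\bigl(d-\gcd(\alpha_O,d)\bigr)=(d-1)(R-2)+(d-c)S+\eps.
\]
The group $\Gamma$ has $|\Gamma|-1-\tau-\omega$ split elements. Counting fixed
points, we find
\[
        R-2=\frac{q-1-2\tau-\omega}{|\Gamma|},\qquad
        S=\frac{q^2-q+2\tau}{|\Gamma|},
\]
and \eqref{eq:main} follows. If $O\subseteq C'$ and $e_O$ is prime to $d$, then
$\gcd(\alpha_O,d)=\gcd(b,d)=c$ by Lemma~\ref{lem:ab}.
\end{proof}

\section{Congruences associated with the subgroup data}
\label{sec:congruences}

By the Chinese remainder theorem, the system \eqref{eq:system} can be solved
separately modulo each prime power exactly dividing $d$, and the solutions can
be combined freely. Fix such a prime power $\ell^\nu>1$. Rational numbers whose
denominators are prime to $\ell$ will be read modulo $\ell^\nu$.

\begin{lemma}
\label{lem:coprime}
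If $\ell\nmid|\Gamma|$, then $\alpha_O\equiv v_O/e_O$ is the unique solution of
\eqref{eq:system} modulo $\ell^\nu$.
\end{lemma}

\begin{proof}
Each $e_O$ is invertible, so these values are forced. Their sum is zero by
\eqref{eq:orbit_sum}.
\end{proof}

Suppose that $\ell$ is odd and divides $|\Gamma|$. By \eqref{eq:m}, it divides
$q+1$ and is prime to $q(q-1)$. A Sylow $\ell$-subgroup of $\Gamma$ is therefore
cyclic and fixes two points $\beta,\beta'\in C'$. These points have the same
stabilizer in $\Gamma$; let $e$ be its order. Denote their orbits by $O_0$ and
$O_0'$.

\begin{lemma}
\label{lem:odd}
In this situation, the solutions of \eqref{eq:system} modulo $\ell^\nu$ are the
families with $\alpha_O\equiv v_O/e_O$ for $O\ne O_0,O_0'$ that satisfy the
following condition.
\begin{enumerate}
\item If $O_0=O_0'$, then $\alpha_{O_0}\equiv(q+1)/(2e)$.
\item If $O_0\ne O_0'$, then $e\alpha_{O_0}\equiv b$ and
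$\alpha_{O_0}+\alpha_{O_0'}\equiv(q+1)/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of order $\ell$ is conjugate to an element of the chosen Sylow
subgroup, and hence its fixed points lie in $O_0\cup O_0'$. Thus $\ell\nmid e_O$
for all other orbits, and $\alpha_O\equiv v_O/e_O$ is forced for them.

Let $\rho\in\{1,2\}$ be the number of distinct orbits among $O_0,O_0'$. Each has
length $w=|\Gamma|/e$, which is prime to $\ell$. The stabilizer of $\beta$ acts
freely on $(O_0\cup O_0')\setminus\{\beta,\beta'\}$, so $e\mid\rho w-2$. By
\eqref{eq:orbit_sum}, the last congruence in \eqref{eq:system} says that the sum
of the $\rho$ remaining unknowns is congruent to
\[
 \frac{\rho b}{e}-\frac N{ew}
 =\frac{\rho(q+1)}{2e}+\frac N{2w}\cdot\frac{\rho w-2}{e}
 \equiv\frac{\rho(q+1)}{2e}.
\]
Recall that $2b\equiv q+1\pmod N$. If $\rho=1$, the value just obtained
satisfies $e\alpha_{O_0}\equiv b$. If $\rho=2$, then $e\alpha_{O_0}\equiv b$
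implies $e\alpha_{O_0'}\equiv q+1-b\equiv b$.
\end{proof}

\begin{corollary}
\label{cor:odd_part}
Let $d'$ be the odd part of $d$. Assume that every nonsplit element of odd prime
order in $\Gamma$ is conjugate in $\Gamma$ to its inverse. Then
\eqref{eq:system} has a unique solution modulo $d'$, and
\[
        \gcd(\alpha_O,d')=\gcd\Bigl(\frac{q+1}{e_O},\,d'\Bigr)
        \qquad(O\subseteq C').
\]
\end{corollary}

\begin{proof}
Let $\gamma$ be an element of order $\ell$ fixing $\beta$ and $\beta'$. An
element conjugating $\gamma$ to $\gamma^{-1}$ permutes these two points. It
cannot fix them, since their stabilizer is abelian. Hence only case~(1) of
Lemma~\ref{lem:odd} occurs. Together with Lemma~\ref{lem:coprime} and
$2b\equiv q+1$, this gives a unique solution, in which
$\alpha_O\equiv(q+1)/(2e_O)\pmod{d'}$ for every $O\subseteq C'$.
\end{proof}

We turn to the prime two.

\begin{lemma}
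\label{lem:two}
Let $d$ be even, and let $2^\nu$ exactly divide $d$. Then $2^\nu\mid q+1$, and
$(q+1)/2^\nu$ has the same parity as $N/d$. If $\Gamma$ contains a split
involution, then \eqref{eq:system} has no solution. Otherwise $(q+1)/|\Gamma|$
has odd denominator, and the solutions modulo $2^\nu$ are given by
$\alpha_O\equiv-1/e_O$ for $O\subseteq C$ and
\begin{equation}
\label{eq:two}
        e_O\alpha_O\equiv0\quad(O\subseteq C'),\qquad
        \sum_{O\subseteq C'}\alpha_O\equiv\frac{q+1}{|\Gamma|}\pmod{2^\nu}.
\end{equation}
In particular, $\alpha_O\equiv0\pmod{2^\nu}$ when $O\subseteq C'$ and $e_O$ is
odd.
\end{lemma}

\begin{proof}
The first assertion holds because $m$ is odd. It implies $b\equiv0$ and
$a\equiv-1\pmod{2^\nu}$. The congruences $e_O\alpha_O\equiv-1$, $O\subseteq C$,
are solvable exactly when all these $e_O$ are odd, that is, when $\Gamma$ has no
split involution. In that case
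\[
        -\sum_{O\subseteq C}\alpha_O\equiv\sum_{O\subseteq C}\frac1{e_O}
        =\frac{q+1}{|\Gamma|},
\]
and the other congruences become \eqref{eq:two}.
\end{proof}

\section{Genera for the families of subgroups}
\label{sec:families}

We now go through the subgroups $\Gamma\le\PGL(2,q)$. For each of them we
compute $\tau$ and $\omega$, and then the set of values of \eqref{eq:eps}.

\subsection{The subgroups of \texorpdfstring{$\PGL(2,q)$}{PGL(2,q)}}

We use Dickson's classification in the following form; see
\cite{ValentiniMadan1980} and \cite[Theorem~D]{Faber2023}. An orbit is
\emph{short} if $e_O>1$.

\begin{theorem}
\label{thm:dickson}
For odd $q$, every subgroup of $\PGL(2,q)$ is of one of the following types, and
all of them occur.
\begin{enumerate}
\item A group of order $p^le$ fixing a point of $\PP^1(\F_q)$, with a normal
elementary abelian subgroup of order $p^l$, where $0\le l\le h$ and
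$e\mid\gcd(q-1,p^l-1)$.
\item A cyclic group of order $e\ge2$, $e\mid q+1$, generated by a nonsplit
element.
\item A dihedral group of order $2e$, $e\ge2$, whose rotation subgroup is split,
with $e\mid q-1$, or nonsplit, with $e\mid q+1$. It has three short orbits, with
$e_O=e,2,2$.
\item The group $A_4$ or $S_4$, for $p\ge5$. The short orbits have $e_O=2,3,3$
and $e_O=2,3,4$, respectively.
\item The group $A_5$, for $5\mid q^2-1$. The short orbits have $e_O=2,3,5$ if
$p\ne3$, and $e_O=5,6$ if $p=3$.
\item A conjugate of $\PSL(2,r)$ or $\PGL(2,r)$, where $\F_r\subseteq\F_q$. For
these two groups the short orbits are $\PP^1(\F_r)$ and
$\F_{r^2}\setminus\F_r$, and the second has $e_O=(r+1)/2$ and $e_O=r+1$,
respectively.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:table_one}
The triples $(|\Gamma|,\tau,\omega)$ for the subgroups $\Gamma\le\PGL(2,q)$ are
those of Table~\ref{tab:groups}. In rows~III and~IV the rotation subgroup is
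split and nonsplit, respectively, and $ie/2$ is the number of nonsplit
reflections. The groups without split involutions are those of
\begin{enumerate}
\item row~I with $e$ odd, and row~II;
\item row~III with $e$ odd and $i=2$, and row~IV with $i=2$;
\item rows~V, VII and~VIII with $q\equiv3\pmod4$, and row~VI with
$q\equiv7\pmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of order $e>2$ prime to $p$ is nonsplit exactly when $e\mid q+1$. An
involution is represented by a matrix of trace zero, and it is split exactly
when minus the determinant is a square in $\F_q$. Thus the involutions of
$\PSL(2,q)$ are nonsplit exactly when $q\equiv3\pmod4$, and the other
involutions exactly when $q\equiv1\pmod4$.

Rows~I and~II are immediate. For a dihedral group, let $T$ be the cyclic group
of order $q\mp1$ that contains the rotation subgroup $T_e$. The reflections form
a coset of $T_e$ in the complement of $T$ in its normalizer, and any such coset
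can be used. We have $T\cap\PSL(2,q)=T^2$. If $(q\mp1)/e$ is even, then
$T_e\subseteq T^2$. All reflections then have the same type, and both types are
possible; this gives $i=0,2$. If $(q\mp1)/e$ is odd, half of the reflections
have each type, which gives $i=1$.

The groups $A_4$, $A_5$ and $\PSL(2,r)$ have no subgroup of index two, so they
lie in $\PSL(2,q)$. Counting elements of each order gives rows~V and~VII. In
$S_4$, the six elements of order four and their three squares are nonsplit
exactly when $4\mid q+1$. The six transpositions lie in $\PSL(2,q)$ exactly when
the elements of order four do, that is, when $q\equiv\pm1\pmod8$. Hence they are
nonsplit exactly when $q\equiv5,7\pmod8$. This gives row~VI.

In rows~VIII and~IX there are $r^2-1$ elements of order $p$. The orbit
$\F_{r^2}\setminus\F_r$ corresponds to a subset of $C'$ exactly when
$[\F_q:\F_r]$ is odd, or equivalently when $r+1\mid q+1$. It consists of
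$r(r-1)/2$ pairs of conjugate points, and each pair is fixed pointwise by
$e_O-1$ nonidentity elements. This gives $\tau$. Finally, $\PGL(2,r)$ contains
the split involution $\operatorname{diag}(1,-1)$. The list of groups without
split involutions can be read off from these descriptions.
\end{proof}

\subsection{Affine, cyclic and dihedral images}

\begin{proposition}
\label{prop:rows_I_IV}
Let $\Gamma$ belong to one of rows~I--IV, and let $d\mid N$. The values of
$\eps$ on the solutions of \eqref{eq:system} are exactly those in
Table~\ref{tab:eps}.
\end{proposition}

\begin{proof}
In row~I, Lemma~\ref{lem:two} excludes the case where $d$ and $e$ are both even.
In all other cases $|\Gamma|$ is prime to $d$ by \eqref{eq:m}. There is then a
unique solution by Lemma~\ref{lem:coprime}, and $\eps=0$.

In row~II, let $\alpha,\alpha'$ be the unknowns at the two fixed points. All
other orbits have $e_O=1$. There are $(q+1)/e$ of them in $C$ and $(q+1)(q-2)/e$
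in $C'$. Since $a+(q-2)b=-1$, the system becomes
\[
        e\alpha\equiv e\alpha'\equiv b,\qquad
        \alpha+\alpha'\equiv\frac{q+1}{e}\pmod d.
\]
The congruence $e\alpha'\equiv b$ follows from the other two, because
$2b\equiv q+1$. Hence $\eps$ ranges over $\Ecal_e$.

In rows~III and~IV, Corollary~\ref{cor:odd_part} applies. If $d$ is odd, orbits
with $e_O=2$ contribute zero to $\eps$. The orbit formed by the fixed points of
the rotations lies in $C$ in row~III, and it contributes $\delta_e$ in row~IV.

Let $d$ be even, and let $2^\nu$ exactly divide $d$. By Lemmas~\ref{lem:two}
and~\ref{lem:table_one}, we must have $i=2$, and $e$ must be odd in row~III. The
two orbits of fixed points of reflections then lie in $C'$. By \eqref{eq:two},
each of their unknowns is $0$ or $2^{\nu-1}$ modulo $2^\nu$. Let $j\in\{0,1,2\}$
be the number of nonzero ones. Since $2^\nu\mid c$, these two orbits contribute
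$jc/2$ to $\eps$.

In row~III there is no other short orbit in $C'$. The remaining condition is
$j2^{\nu-1}\equiv(q+1)/(2e)\pmod{2^\nu}$, which means $j\equiv N/d\pmod2$.

In row~IV, the condition $i=2$ implies $2e\mid q+1$. The unknown $\alpha$ at the
third short orbit is determined by
\[
        \alpha\equiv\frac{q+1}{2e}+\frac{jd}{2}\pmod{2^\nu}.
\]
It satisfies $e\alpha\equiv0\pmod{2^\nu}$ exactly when $N/d+ej$ is even.
Combining this with Corollary~\ref{cor:odd_part} for the odd part of $d$, we
obtain
\[
        \gcd(\alpha,d)=\gcd\Bigl(\frac{q+1}{2e}+\frac{jd}{2},\,d\Bigr).
\]
Therefore $\eps=\delta_{2e}(j)$.
\end{proof}

\subsection{Polyhedral images and images defined over subfields}

\begin{proposition}
\label{prop:rows_V_IX}
Let $\Gamma$ belong to one of rows~V--IX, and let $d\mid N$. The values of
$\eps$ on the solutions of \eqref{eq:system} are exactly those in
Table~\ref{tab:eps}.
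\end{proposition}

\begin{proof}
We first work modulo the odd part $d'$ of $d$. In $S_4$, $A_5$, $\PSL(2,r)$ and
$\PGL(2,r)$, every element of odd prime order different from $p$ is conjugate to
its inverse. So Corollary~\ref{cor:odd_part} applies to rows~VI--IX. It also
applies to $A_4$ when $3\nmid q+1$.

Suppose that $\Gamma=A_4$ and $3\mid q+1$. The two fixed points of an element of
order three lie in different orbits, since there are two orbits with $e_O=3$ and
only one class of subgroups of order three. Let $\alpha,\alpha'$ be the
corresponding unknowns. Modulo the power of three dividing $d$,
Lemma~\ref{lem:odd}(2) shows that the possible pairs are those with
\begin{equation}
\label{eq:A4}
        3\alpha\equiv b,\qquad \alpha+\alpha'\equiv\frac{q+1}{3}.
\end{equation}
Modulo any other prime power dividing $d$, including a power of two,
\eqref{eq:A4} is equivalent to the forced values
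$\alpha\equiv\alpha'\equiv b/3$. Hence, whenever \eqref{eq:system} is solvable,
the contribution of these two orbits ranges over $\Ecal_3$.

In all rows the system is thus solvable modulo $d'$. In rows~VI and~VII, an
orbit in $C'$ with $e_O=e\in\{3,5\}$ contributes $\delta_e$. For odd $d$ this is
Corollary~\ref{cor:odd_part}, and for even $d$ we use in addition the last
assertion of Lemma~\ref{lem:two}. If $d$ is odd, orbits with $e_O\in\{2,4\}$
contribute zero, and the orbit $\F_{r^2}\setminus\F_r$ contributes
$\delta_{r+1}$ in rows~VIII and~IX. This proves the proposition for odd $d$.

Let $d$ be even, and let $2^\nu$ exactly divide $d$. Lemmas~\ref{lem:two}
and~\ref{lem:table_one} exclude row~IX. They require $q\equiv3\pmod4$ in rows~V,
VII and~VIII, and $q\equiv7\pmod8$ in row~VI. Assume these conditions. Then
$p\ne3$ in row~VII, while $r\equiv3\pmod4$ and $r+1\mid q+1$ in row~VIII.

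In rows~V, VII and~VIII there is exactly one orbit with even $e_O$. It lies in
$C'$, and $e=e_O$ equals $2$, $2$ and $(r+1)/2$, respectively. The quotient
$|\Gamma|/(2e)$ equals $3$, $15$ and $r(r-1)/2$, so it is odd. By
\eqref{eq:two}, the unknown $\alpha$ at this orbit is congruent to
$(q+1)/|\Gamma|$ modulo $2^\nu$. The condition $e\alpha\equiv0$ holds exactly
when $2^\nu\mid(q+1)/2$, that is, when $N/d$ is even. In that case
\[
        \gcd(\alpha,d)=\gcd\Bigl(\frac{q+1}{2e},\,d\Bigr),
\]
so the orbit contributes $\delta_4$, $\delta_4$ and $\delta_{r+1}$,
respectively.

In row~VI, let $\alpha_2,\alpha_4$ be the unknowns at the orbits with $e_O=2,4$.
The system \eqref{eq:two} reads
\[
 \alpha_2\equiv j2^{\nu-1},\qquad
 3\alpha_4\equiv\frac{q+1}{8}+j2^{\nu-1},\qquad
 4\alpha_4\equiv0\pmod{2^\nu},
\]
where $j\in\{0,1\}$. For either $j$, it is solvable exactly when $N/d$ is even.
The first orbit contributes $jc/2$, and the second contributes
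$c-\gcd((q+1)/8+jd/2,d)$. Their sum is $\delta_8(j)$.
\end{proof}

By Theorem~\ref{thm:bijection} and Corollary~\ref{cor:genus}, the genera of the
fields $K^G$ are the values of \eqref{eq:main} on all subgroup data.
Lemma~\ref{lem:table_one} and Propositions~\ref{prop:rows_I_IV}
and~\ref{prop:rows_V_IX} list these values. Since $M=\Aut(K)$ for $n\ge5$,
Theorem~B is proved.

\section{The Galois subfields of the Hermitian function field}
\label{sec:hermitian}

Let $n=1$. Then $N=b=q+1$ and $c=d$, so \eqref{eq:main} reduces to
\begin{equation}
\label{eq:hermitian}
        2g=\frac{(d-1)(q-1-2\tau-\omega)}{|\Gamma|}+\eps.
\end{equation}

We recall what is known about the other subgroups of $\PGU(3,q)$. The statement
combines Mitchell's classification \cite{Mitchell1911} with the papers quoted in
it, and it is assembled in this form in \cite[Section~2]{MZ2020}.

\begin{theorem}
\label{thm:known}
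Let $q$ be odd. A subgroup $G\le\PGU(3,q)$ that is not conjugate to a subgroup
of $M_1$ belongs to one of the following classes. For each class, the set of
genera $g(H^G)$ is determined in the reference given.
\begin{enumerate}
\item Groups fixing a rational place of $H$ \cite[Theorem~1.1]{BMXY2013}.
\item Groups preserving a self-polar triangle \cite[Section~3]{DVMZ2019}.
\item Subgroups of the normalizer of a Singer subgroup of order $q^2-q+1$
\cite[Proposition~4.2]{CKT2000}.
\item Groups preserving no point and no triangle of the projective plane over
$\overline{\F}_q$ \cite{MZnofixed2020}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:known} and Theorem~B give the first assertion of Theorem~C. The
second assertion is the next corollary.

\begin{corollary}
\label{cor:three_mod_four}
Let $q\equiv3\pmod4$. The genera of the Galois subfields of $H$ are those in the
four lists of Theorem~\ref{thm:known}, together with the following values of
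$g$. In family~\textup{(1)}, $d$ is any divisor of $q+1$. In the other families,
$d$ is any divisor of $(q+1)/2$.
\begin{enumerate}
\item For $2\le e\mid q-1$ and $i,j\in\{0,1,2\}$,
\[
        2g=\frac{(d-1)(q-1-ie)}{2e}+\frac{jd}{2}.
\]
Here either $d$ is odd, $j=0$ and $i\equiv(q-1)/e\pmod2$, or $d$ is even, $e$ is
odd, $i=2$ and $j\equiv(q+1)/d\pmod2$.

\item For $p\ge5$ and $\eps_3\in\Ecal_3$,
\[
        2g=\frac{(d-1)(q-7-16\chi_3)}{12}+\delta_4+\eps_3.
\]

\item For $p\ge5$,
\[
 2g=\begin{cases}
 \dfrac{(d-1)(q-19-16\chi_3)}{24}+\delta_3,
   & q\equiv3\pmod8,\ d\text{ odd},\\[3mm]
 \dfrac{(d-1)(q-31-16\chi_3)}{24}+\delta_3+\delta_8(j),
   & q\equiv7\pmod8,
 \end{cases}
\]
where $j\in\{0,1\}$ if $d$ is even, and $j=0$ if $d$ is odd.

\item For $5\mid q^2-1$,
\[
 2g=\frac{(d-1)(q-31-40\chi_3-48\chi_5)}{60}+\delta_3+\delta_4+\delta_5.
\]

\item For $\F_r\subseteq\F_q$,
\[
 2g=(d-1)\Bigl(\frac{q-r}{w}-1\Bigr)+d-\gcd\Bigl(\frac{q+1}{r+1},\,d\Bigr),
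\]
where either $w=(r^3-r)/2$, or $w=r^3-r$ and $d$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G\le M_1$ have image $\Gamma$. In row~I, the group $\Gamma$ fixes a point
of $C$. This point is totally ramified in $H$, so $G$ fixes a rational place. In
rows~II and~IV, the group $\Gamma$ preserves the pair of fixed points of a
nonsplit element. These are orthogonal points of the line at infinity, and with
the origin they form a self-polar triangle preserved by $G$. The genera from
these three rows thus appear in Theorem~\ref{thm:known}.

For the other rows, substitute Tables~\ref{tab:groups} and~\ref{tab:eps} into
\eqref{eq:hermitian}. We have $\chi_4=\chi_{r+1}=1$, and $\chi'=1$ exactly when
$q\equiv7\pmod8$. The integer $N/d$ is even exactly when $d\mid(q+1)/2$, and
this is automatic for odd $d$. Also $\delta_4=\delta_8=0$ for odd $d$. Rows~III,
V, VI and~VII now give families~(1)--(4), and rows~VIII and~IX give family~(5).
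\end{proof}

\begin{remark}
The order and the projective image of $G$ do not determine the genus. Take
$q=23$, $\Gamma=S_4$ and $d=12$, so that $|G|=48$. Then $\delta_3=8$,
$\delta_8(0)=9$ and $\delta_8(1)=15$. Family~(3) gives $g=3$ for $j=0$ and $g=6$
for $j=1$.
\end{remark}

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system. No step of
the proofs given here depends on machine computation.

\begin{thebibliography}{99}

\bibitem{AbdonQuoos2004}
M. Abd\'on and L. Quoos,
\emph{On the genera of subfields of the Hermitian function field},
Finite Fields Appl. \textbf{10} (2004), 271--284.

\bibitem{BMXY2013}
A. Bassa, L. Ma, C. Xing and S. L. Yeo,
\emph{Towards a characterization of subfields of the Deligne--Lusztig function fields},
J. Combin. Theory Ser. A \textbf{120} (2013), 1351--1371.

\bibitem{BM2018}
P. Beelen and M. Montanucci,
\emph{A new family of maximal curves},
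J. Lond. Math. Soc. (2) \textbf{98} (2018), 573--592.

\bibitem{BM2020}
P. Beelen and M. Montanucci,
\emph{On subfields of the second generalization of the GK maximal function field},
Finite Fields Appl. \textbf{64} (2020), 101669; arXiv:1811.00049.

\bibitem{CKT2000}
A. Cossidente, G. Korchm\'aros and F. Torres,
\emph{Curves of large genus covered by the Hermitian curve},
Comm. Algebra \textbf{28} (2000), 4707--4728.

\bibitem{DVMZ2019}
F. Dalla Volta, M. Montanucci and G. Zini,
\emph{On the classification problem for the genera of quotients of the Hermitian curve},
Comm. Algebra \textbf{47} (2019), 4889--4909; arXiv:1805.09118.

\bibitem{Faber2023}
X. Faber,
\emph{Finite $p$-irregular subgroups of $\PGL_2(k)$},
La Matematica \textbf{2} (2023), 479--522.

\bibitem{GSX2000}
A. Garcia, H. Stichtenoth and C. Xing,
\emph{On subfields of the Hermitian function field},
Compositio Math. \textbf{120} (2000), 137--170.

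\bibitem{GK2009}
M. Giulietti and G. Korchm\'aros,
\emph{A new family of maximal curves over a finite field},
Math. Ann. \textbf{343} (2009), 229--245.

\bibitem{Kummer2026}
\emph{Kummer equations and genera of all Galois quotients of a family of maximal curves},
preprint (2026), arXiv:2612.14973.

\bibitem{Lachaud1987}
G. Lachaud,
\emph{Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 729--732.

\bibitem{MaWang2026}
L. Ma and Y. Wang,
\emph{Explicit plane models for all Galois quotients of the Hermitian curve},
preprint (2026), arXiv:2611.14073.

\bibitem{Mitchell1911}
H. H. Mitchell,
\emph{Determination of the ordinary and modular ternary linear groups},
Trans. Amer. Math. Soc. \textbf{12} (1911), 207--242.

\bibitem{MZ2018}
M. Montanucci and G. Zini,
\emph{On the spectrum of genera of quotients of the Hermitian curve},
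Comm. Algebra \textbf{46} (2018), 4739--4776; arXiv:1703.10592.

\bibitem{MZnofixed2020}
M. Montanucci and G. Zini,
\emph{Quotients of the Hermitian curve from subgroups of $\PGU(3,q)$ without fixed points or triangles},
J. Algebraic Combin. \textbf{52} (2020), 339--368; arXiv:1804.03398.

\bibitem{MZ2020}
M. Montanucci and G. Zini,
\emph{The complete list of genera of quotients of the $\F_{q^2}$-maximal Hermitian curve for $q\equiv1\pmod4$},
J. Algebra \textbf{550} (2020), 23--53; arXiv:1806.04546.

\bibitem{Stichtenoth2009}
H. Stichtenoth,
\emph{Algebraic Function Fields and Codes}, 2nd ed.,
Grad. Texts in Math. 254, Springer, Berlin, 2009.

\bibitem{ValentiniMadan1980}
R. C. Valentini and M. L. Madan,
\emph{A Hauptsatz of L. E. Dickson and Artin--Schreier extensions},
J. Reine Angew. Math. \textbf{318} (1980), 156--177.

\end{thebibliography}

\end{document}
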